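\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{A short proof of ${\cal C}^{1,\gamma}$ regularity for singular or degenerate fully nonlinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\DeclareMathOperator*{\osc}{osc}
\def\R{\mathbb R}
\def\eps{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the interior ${\cal C}^{1,\gamma}$ estimate of Birindelli, Demengel and Leoni for $-|\nabla u|^\alpha F(D^2u)+b|\nabla u|^\beta=f$, with $\alpha>-1$ and $0<\beta\le\alpha+2$. A truncated sup-convolution lets us compare $u$ directly with solutions of $F(D^2h)=0$. The singular and degenerate cases are treated together, and no preliminary Lipschitz estimate, compactness argument or fixed point is needed. The estimate depends on $b$ only through its supremum norm.
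\end{abstract}

\section{Introduction}

The purpose of this note is to show that the H\"older continuity of the gradient, for a class of singular or degenerate equations with Hamiltonian terms, follows by a comparison argument from the textbook theory of the equation $F(D^2h)=0$.

\medskip

For uniformly elliptic equations, ${\cal C}^{1,\gamma}$ estimates by perturbation go back to Caffarelli \cite{Caf}; see Nornberg \cite{N} for quadratic growth in the gradient. For $|\nabla u|^\alpha F(D^2u)=f$ they are due to Birindelli and Demengel \cite{BD2} when $\alpha<0$, for the homogeneous Dirichlet problem, and to Imbert and Silvestre \cite{IS} when $\alpha>0$. The optimal exponent was found by Ara\'ujo, Ricarte and Teixeira \cite{ART}. First order terms of growth at most $\alpha+1$ are considered in \cite{BD3} and, recently, in \cite{AN,CCM,HJMZ,WJ}. Birindelli, Demengel and Leoni \cite{BDL} reached the growth $\alpha+2$.

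\medskip

The equation studied in \cite{BDL} is
\begin{equation}\label{eq1}
-|\nabla u|^\alpha F(D^2u)+b(x)|\nabla u|^\beta=f(x),
\end{equation}
with $\alpha>-1$ and $\alpha+1<\beta\le\alpha+2$. We allow any $0<\beta\le\alpha+2$. Throughout, $F$ is a function on the symmetric $N\times N$ matrices which is positively homogeneous of degree one and satisfies, for some $A\ge a>0$,
\begin{equation}\label{ell}
a\,{\rm tr}\,Y\le F(X+Y)-F(X)\le A\,{\rm tr}\,Y\qquad\hbox{whenever } Y\ge0 .
\end{equation}
We use the viscosity inequalities for \eqref{eq1} only for test functions whose gradient is nonzero at the contact point. Our results therefore hold for the notion of solution of \cite{BD1,BDL}, and for the usual one when $\alpha\ge0$.

Let $\gamma_0=\gamma_0(N,a,A)$ be the exponent in the interior ${\cal C}^{1,\gamma_0}$ estimate for $F(D^2h)=0$, recalled in Section 2. The following statement contains the main theorem of \cite{BDL}, which is Theorem 1.1 there.

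\begin{theo}\label{main}
Let $\Omega\subset\R^N$ be open, let $b,f\in{\cal C}(\Omega)$, and let $u\in{\cal C}(\Omega)$ be a viscosity solution of \eqref{eq1}. If
$$0<\gamma<\min\Big\{\gamma_0,\frac1{2(1+\alpha^+)}\Big\},$$
then $u\in{\cal C}^{1,\gamma}_{loc}(\Omega)$, and for all open sets $\omega\subset\subset\omega'\subset\subset\Omega$
$$|\nabla u|_{{\cal C}^{0,\gamma}(\omega)}\le C\big(|u|_{L^\infty(\omega')},|b|_{L^\infty(\omega')},|f|_{L^\infty(\omega')}\big),$$
where $C$ depends also on $N,a,A,\alpha,\gamma$ and ${\rm dist}(\omega,\partial\omega')$.
\end{theo}

In \cite{BDL} the coefficient $b$ is locally Lipschitz continuous, a hypothesis used there when $\beta=\alpha+2$. Theorem \ref{main} shows that it can be dropped in that case as well.

The proof in \cite{BDL} starts from the Lipschitz estimate of \cite{BDL2}, which takes two applications of the Ishii--Lions method \cite{IL}. A fixed point argument and a uniqueness theorem then reduce the problem to $b=0$. That case is settled by a second fixed point argument if $\alpha<0$, and by \cite{IS} if $\alpha>0$. In turn, \cite{IS} proves equicontinuity for the shifted equations $|p+\nabla u|^\alpha F(D^2u)=f$, separately for large and small $p$, passes to the limit by compactness, and identifies the limit equation. The recent papers \cite{CCM,HJMZ,WJ} also rest on equicontinuity for shifted equations and on compactness.

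None of these steps is used here. Our proof has three ingredients.
\begin{enumerate}
\item If $w$ is a subsolution only where $|\nabla w|\ge\eps$, then a suitable sup-convolution of $w$ over a small ball is a subsolution everywhere (Lemma \ref{conv}).
\item Hence $w$ obeys the comparison principle with solutions of $F(D^2h)=0$, up to an error $C\sqrt\eps$ which does not depend on any modulus of continuity (Proposition \ref{comp}).
\item Applied to exponentials of $u$ and $-u$, this yields one explicit approximation inequality (Proposition \ref{approx}), and the theorem follows by iterating it.
\end{enumerate}

Several of the devices are borrowed. Sup-convolutions and suprema over balls are classical, see \cite{JLS} and \cite{Caf87}, and Julin and Juutinen \cite{JJ} adapt the kernel of an inf-convolution in order to handle critical points of the singular $p$-Laplacian. Retaining the equation only where the gradient is large is the point of view of \cite{I,IS2}, and Lemma \ref{conv} is a quantitative form of \cite[Lemma 6]{IS}. The exponential substitution is that of Hopf and Cole, used for fully nonlinear equations in \cite{I,Si}. The final iteration is that of Campanato and of \cite{Caf}. What we have not seen elsewhere is steps 1 and 2, and their use in place of the equicontinuity estimates.

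\medskip

In Section 3, which is not needed for Theorem \ref{main}, we show that the same comparison recovers the exponent of \cite{ART,AN} and the explicit bound stated in \cite{BDL}.

\begin{theo}\label{sharp}
Let $u$, $\omega$, $\omega'$ be as in Theorem \ref{main} and let $L=|\nabla u|_{L^\infty(\omega')}$. If $0<\gamma<\gamma_0$ and $\gamma\le\frac1{1+\alpha^+}$, then
$$|\nabla u|_{{\cal C}^{0,\gamma}(\omega)}\le C\Big(L+|b|_{L^\infty(\omega')}^{\frac1{1+\alpha}}L^{\frac\beta{1+\alpha}}+|f|_{L^\infty(\omega')}^{\frac1{1+\alpha}}\Big),$$
where $C$ depends only on $N,a,A,\alpha,\gamma$ and ${\rm dist}(\omega,\partial\omega')$.
\end{theo}

\section{Proof of Theorem \ref{main}.}

Dividing \eqref{eq1} by $NA$, we assume from now on that $NA=1$. Thus $a\le1$ and
\begin{equation}\label{norm}
F(0)=0,\qquad |F(X+tI)-F(X)|\le|t|\quad\hbox{for } t\in\R .
\end{equation}
We quote only the following three facts about uniformly elliptic equations. For the first and the third see \cite[Theorem 5.3 and Corollaries 3.7, 5.7]{CC}, and for the second see \cite{CKLS}. In them, $B$ is a ball.
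\begin{itemize}
\item[(F1)] If $w,\phi\in{\cal C}(\overline B)$ satisfy $F(D^2w)\ge c\ge F(D^2\phi)$ in $B$ in the viscosity sense, with $c$ constant, then $\max_{\overline B}(w-\phi)=\max_{\partial B}(w-\phi)$.
\item[(F2)] Every continuous function on $\partial B$ extends to a solution $h\in{\cal C}(\overline B)$ of $F(D^2h)=0$ in $B$.
\item[(F3)] There are $\gamma_0\in(0,1)$ and $C_0\ge1$, depending only on $N,a,A$, with the following property. Every bounded solution of $F(D^2h)=0$ in $B_r=B_r(x_0)$ is ${\cal C}^1$, satisfies $r|\nabla h(x_0)|\le C_0\osc_{B_r}h$, and for $0<\rho\le1$
$$\osc_{B_{\rho r}}h\le C_0\,\rho\,\osc_{B_r}h,\qquad
\osc_{B_{\rho r}}\big(h-\nabla h(x_0)\cdot x\big)\le C_0\,\rho^{1+\gamma_0}\osc_{B_r}h .$$
\end{itemize}

For $\eps>0$, we call a continuous function $w$ an \emph{$\eps$-subsolution} if $F(D^2\varphi(x))\ge-\eps$ whenever $\varphi\in{\cal C}^2$ touches $w$ from above at $x$ and $|\nabla\varphi(x)|\ge\eps$.

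\begin{lemma}\label{conv}
Let $w$ be an $\eps$-subsolution in $B_1$ and let $0<s<1$. Then the continuous function
$$w_s(x)=\max_{|z|\le s}\Big\{w(x+z)-\frac{\eps}{2s}|z|^2\Big\}$$
satisfies $F(D^2w_s)\ge-\eps/s$ in $B_{1-s}$ in the usual viscosity sense.
\end{lemma}

\begin{proof}
Let $\varphi$ touch $w_s$ from above at $x$, and let $z$ attain the maximum defining $w_s(x)$. For $\zeta\in\overline B_s$ close to $z$,
$$\varphi(x+z-\zeta)+\frac{\eps}{2s}|\zeta|^2\ \ge\ w_s(x+z-\zeta)+\frac{\eps}{2s}|\zeta|^2\ \ge\ w(x+z),$$
with equality at $\zeta=z$. So the left hand side has a local minimum on $\overline B_s$ at $z$.

If $|z|<s$, this gives $D^2\varphi(x)\ge-\frac\eps sI$, and $F(D^2\varphi(x))\ge-\eps/s$ by \eqref{norm}.

If $|z|=s$, the outward radial derivative at $z$ is nonpositive, that is, $\nabla\varphi(x)\cdot z/s\ge\eps$. Hence $|\nabla\varphi(x)|\ge\eps$. Since $\varphi(\cdot-z)+\eps s/2$ touches $w$ from above at $x+z$, we get $F(D^2\varphi(x))\ge-\eps\ge-\eps/s$.
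\end{proof}

We cannot apply (F1) to $w_s$ in the whole ball, because we have no control of $w_s-w$ near the boundary. We apply it instead near a contact point with a barrier, where the barrier supplies this control.

\begin{prop}\label{comp}
Let $w,h:\overline B_1\to[0,1]$ be continuous. Assume that $w$ is an $\eps$-subsolution in $B_1$, that $F(D^2h)=0$ in $B_1$, and that $w\le h$ on $\partial B_1$. Then
$$w\le h+C_1\sqrt\eps\quad\hbox{in } B_1,\qquad\hbox{where } C_1=224\,C_0/a .$$
\end{prop}

\begin{proof}
Put $\delta=C_1\sqrt\eps$. We may assume $\delta<1$, hence $\eps<1$. Let
$$\psi(x)=\sqrt{1-|x|^2},\qquad \phi=h+\delta\psi .$$
The matrix $-D^2\psi=\psi^{-1}I+\psi^{-3}x\otimes x$ is positive and its trace is at least $\psi^{-3}$. By \eqref{ell}, $F(D^2\phi)\le-a\delta\psi^{-3}$ in the viscosity sense.

It suffices to show that $w\le\phi$. If not, $w-\phi$ attains its maximum $k>0$ at some $x_0\in B_1$. Set
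$$d=\frac{1-|x_0|}3,\qquad s=\sqrt\eps\,d^{3/2}\le d,\qquad \eta=\frac\eps s=\frac s{d^3}=\sqrt\eps\,d^{-3/2}.$$
In $\overline B_{2d}(x_0)$ we have $d\le1-|x|\le\psi^2\le10d$. There, by (F3) and since $10^{3/2}<32$,
\begin{equation}\label{phi}
|\nabla\phi|\le\frac{C_0}d+\frac1{\sqrt d}\le\frac{2C_0}d,\qquad
F(D^2\phi)\le-\frac{a\delta}{32\,d^{3/2}}=-7C_0\eta .
\end{equation}
Let $\Phi=\phi+3C_0\eta|x-x_0|^2$. By \eqref{norm}, \eqref{phi} and Lemma \ref{conv},
$$F(D^2\Phi)\le-\eta\le F(D^2w_s)\quad\hbox{in } B_d(x_0).$$
On the other hand, $w\le\phi+k$ and the gradient bound in \eqref{phi} give, on $\partial B_d(x_0)$,
$$w_s\le\phi+k+\frac{2C_0s}d=\phi+k+2C_0\eta d^2<\Phi+k,$$
whereas $w_s(x_0)\ge w(x_0)=\Phi(x_0)+k$. This contradicts (F1).
\end{proof}

Set $\sigma=\alpha^+$ and $\tau=\frac1{2(1+\sigma)}$. We shall see that a multiple $v$ of $u$ satisfies, for some $K>0$,
\begin{equation}\label{ineq}
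|F(D^2v)|\le K|\nabla v|^{-\sigma}+a|\nabla v|^2 .
\end{equation}
This means that the lower bound on $F$ holds for test functions touching $v$ from above, and the upper bound for those touching from below, provided their gradient at the contact point is nonzero.

\begin{prop}\label{approx}
Let $v\in{\cal C}(\overline B_r)$ satisfy \eqref{ineq} in $B_r$ and let $m=\osc_{B_r}v$. There is a solution of $F(D^2H)=0$ in $B_r$ such that
$$\osc_{B_r}H\le\frac m{1+m},\qquad \osc_{B_r}(v-H)\le\frac{m^2}{1+m}+C_1(Kr)^\tau(m+r).$$
\end{prop}

\begin{proof}
We may assume that $B_r$ is centered at $0$, that $m>0$ and that $0\le v\le m$. Let
$$g(t)=\frac{e^t-1}{e^m-1},\qquad \Lambda=1+\frac1m,\qquad \eps=\Lambda r(Kr)^{2\tau}.$$
On $[0,m]$ we have $0<g'=g''\le\Lambda$. Since $g(0)=0$ and $g(m)=1$, it follows that
\begin{equation}\label{g}
\Lambda t-m=1-\Lambda(m-t)\le g(t)\le t/m\qquad\hbox{for } 0\le t\le m .
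\end{equation}

We claim that $w(x)=g(v(rx))$ is an $\eps$-subsolution in $B_1$. A function $\varphi$ touching $w$ from above at $x$ can be written locally as $g(\tilde\varphi(r\,\cdot))$, where $\tilde\varphi$ touches $v$ from above at $rx$. With $\xi=\nabla\tilde\varphi(rx)$, $X=D^2\tilde\varphi(rx)$ and $g'=g'(v(rx))$,
$$\nabla\varphi(x)=rg'\xi,\qquad D^2\varphi(x)=r^2g'\,(X+\xi\otimes\xi).$$
If $|\nabla\varphi(x)|\ge\eps$, then $|\xi|\ge\eps/(\Lambda r)=(Kr)^{2\tau}$. By homogeneity, \eqref{ell} and \eqref{ineq},
$$F(D^2\varphi(x))\ge r^2g'\big(F(X)+a|\xi|^2\big)\ge-\Lambda r^2K|\xi|^{-\sigma}\ge-\Lambda r(Kr)^{1-2\tau\sigma}=-\eps ,$$
which proves the claim.

Let $h$ solve $F(D^2h)=0$ in $B_1$ with $h(x)=v(rx)/m$ on $\partial B_1$. Then $0\le h\le1$ by (F1), and $w\le h$ on $\partial B_1$ by \eqref{g}. Proposition \ref{comp} and \eqref{g} give the upper bound in
$$-C_1\sqrt\eps\le\Lambda v(rx)-h(x)\le m+C_1\sqrt\eps\qquad\hbox{for } x\in B_1 .$$
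The lower bound is this same upper bound written for $m-v$, $1-h$ and the operator $X\mapsto-F(-X)$, which satisfy the same hypotheses.

Now take $H(x)=h(x/r)/\Lambda$. The conclusion follows, because $1/\Lambda=m/(1+m)$ and
$$2\sqrt\eps/\Lambda\le2(Kr)^\tau\sqrt{mr}\le(Kr)^\tau(m+r).\qedhere$$
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}.}
Let $K_0=1+|b|_{L^\infty(\omega')}+|f|_{L^\infty(\omega')}$. The exponents $-\alpha$ and $\beta-\alpha$ both lie in $[-\sigma,2]$. Dividing \eqref{eq1} by $|\nabla u|^\alpha$, we therefore get
$$|F(D^2u)|\le K_0\big(|\nabla u|^{-\sigma}+|\nabla u|^2\big)\quad\hbox{in }\omega' .$$
So $v=K_0u/a$ satisfies \eqref{ineq} in $\omega'$, with $K=K_0(K_0/a)^{1+\sigma}$.

Put $M=\osc_{\omega'}v$, $C_2=C_1K^\tau$ and $R=\min\{1,\frac12{\rm dist}(\omega,\partial\omega')\}$. Below, the balls are centered at an arbitrary point of $\omega$ and have radius $r\le R$. The constants $C$, $r_1$, $r_2$ depend only on the quantities listed in the theorem. Since $0<\gamma<\tau\le\frac12$, the number $\kappa=1+\gamma-\tau$ lies in $(\frac12,1)$. Fix $\rho\in(0,1)$ such that
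$$C_0\rho\le\tfrac12\rho^\kappa,\qquad C_0\rho^{1+\gamma_0}\le\tfrac12\rho^{1+\gamma}.$$

\smallskip\noindent\emph{Step 1: decay of the oscillation.}
Let $m(r)=\osc_{B_r}v$ and $W(r)=m(r)+r$. We write $v=H+(v-H)$ as in Proposition \ref{approx} and apply (F3) to $H$. Since $\rho\le\frac{m+C_0\rho}{1+m}$ for every $m\ge0$, we obtain
$$W(\rho r)\le Q(r)\,W(r),\qquad Q(r)=\frac{m(r)+C_0\rho}{1+m(r)}+C_2r^\tau .$$
As $m(r)\le M$ and $C_0\rho\le\frac12$, there is $r_1\in(0,R]$ such that $Q(r)\le Q_0:=1-\frac1{4(1+M)}$ for $r\le r_1$. Thus $W(\rho^jr_1)\le Q_0^j(M+1)$ for all $j\ge0$. Consequently there is $r_2\in(0,r_1]$ such that $m(r)+C_2r^\tau\le\frac12\rho^\kappa$ for $r\le r_2$, and for these radii $Q(r)\le\rho^\kappa$. Since $W$ is increasing, iteration gives
$$W(r)\le Cr^\kappa\qquad\hbox{for } r\le R .$$

\smallskip\noindent\emph{Step 2: approximation by affine functions.}
Because $2\kappa\ge\kappa+\tau=1+\gamma$, Step 1 and Proposition \ref{approx} give $\osc_{B_r}(v-H)\le Cr^{1+\gamma}$. Let
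$$E(r)=\min_{p\in\R^N}\ \osc_{B_r}\,(v-p\cdot x),$$
and let $p$ attain the minimum. Applying (F3) to $H-p\cdot x$, we find
$$E(\rho r)\le C_0\rho^{1+\gamma_0}\big(E(r)+Cr^{1+\gamma}\big)+Cr^{1+\gamma}\le\tfrac12\rho^{1+\gamma}E(r)+Cr^{1+\gamma}.$$
So $e(r)=E(r)/r^{1+\gamma}$ satisfies $e(\rho r)\le\frac12e(r)+C$. Also $e\le C$ on $[\rho R,R]$, since $E\le M$. Hence
\begin{equation}\label{camp}
E(r)\le Cr^{1+\gamma}\qquad\hbox{for } r\le R .
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.}
We recall the standard argument by which \eqref{camp} gives the estimate. Let $p(x,r)$ be a minimizing slope for the ball $B_r(x)$, $x\in\omega$. A linear function of slope $p$ has oscillation $2r|p|$ on a ball of radius $r$. Therefore $|p(x,R)|\le M/R$, and by \eqref{camp}
$$|p(x,r)-p(y,r')|\le Cr^\gamma\qquad\hbox{if } B_{r'}(y)\subset B_r(x)\hbox{ and } r'\ge r/2 .$$
Taking $y=x$ and summing over dyadic radii, we see that $p(x,r)$ has a limit $p(x)$ as $r\to0$, with $|p(x,r)-p(x)|\le Cr^\gamma$. By \eqref{camp}, $v$ is differentiable at $x$ and $\nabla v(x)=p(x)$. In particular $|\nabla v|\le C$ in $\omega$. Taking $r=2r'=2|x-y|$, we get $|\nabla v(x)-\nabla v(y)|\le C|x-y|^\gamma$ for $x,y\in\omega$ with $|x-y|\le R/2$. For the other pairs this follows from the bound on $\nabla v$.
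\hfill$\Box$

\begin{rema}
{\rm The equation was used only through \eqref{ineq}. Theorem \ref{main} therefore holds with $b(x)|\nabla u|^\beta$ replaced by any continuous Hamiltonian of $(x,u,\nabla u)$ whose absolute value is at most $C(1+|\nabla u|^{\alpha+2})$.}
\end{rema}

\section{The optimal exponent and proof of Theorem \ref{sharp}.}

The factor $\frac12$ in the exponent of Theorem \ref{main} comes from the square root in Proposition \ref{comp}. It disappears if we subtract an affine function before comparing, which is easy once the solution is known to be ${\cal C}^1$.

\begin{prop}\label{comp2}
Let $w,h:\overline B_1\to[0,1]$ be continuous, with $F(D^2h)=0$ in $B_1$ and $w\le h$ on $\partial B_1$. Assume that $w\in{\cal C}^1(B_1)$ and that $w-q\cdot x$ is an $\eps$-subsolution for some $q\in\R^N$. Then $w\le h+3C_1\sqrt\eps$ in $B_1$.
\end{prop}

\begin{proof}
We follow the proof of Proposition \ref{comp} with $2\eps$, $2C_0$, $2C_1$ in place of $\eps$, $C_0$, $C_1$, so that $\delta=2C_1\sqrt{2\eps}\le3C_1\sqrt\eps$. Define $\phi,x_0,d,s,\eta,\Phi$ accordingly, and let $\xi=\nabla w(x_0)=\nabla\phi(x_0)$.

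If $|\xi-q|>\eps$, then by the continuity of $\nabla w$ we have $F(D^2w)\ge-\eps\ge-\eta\ge F(D^2\Phi)$ in a small ball around $x_0$. Since $w-\Phi$ has a strict maximum at $x_0$, this contradicts (F1).

If $|\xi-q|\le\eps$, then $w-\xi\cdot x$ is a $2\eps$-subsolution. The first bound in \eqref{phi} still holds with the original $C_0$, so $|\nabla\phi-\xi|\le4C_0/d$ in $\overline B_{2d}(x_0)$. The end of the proof of Proposition \ref{comp}, with the doubled constants, then applies to $w-\xi\cdot x$ and $\phi-\xi\cdot x$, and gives a contradiction.
\end{proof}

\noindent\emph{Proof of Theorem \ref{sharp}.}
By Theorem \ref{main}, $u\in{\cal C}^1(\Omega)$. We may assume $L>0$. Let
$$S=L+\big(|b|_{L^\infty(\omega')}L^\beta+|f|_{L^\infty(\omega')}\big)^{\frac1{1+\alpha}},\qquad v=u/S .$$
In $\omega'$ we have $|\nabla v|\le1$ and $|F(D^2v)|\le|\nabla v|^{-\alpha}\le|\nabla v|^{-\sigma}$, in the sense of \eqref{ineq}.

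Put $\theta=\frac1{1+\sigma}$. Define $R$ and $E(r)$ as in Section 2, for balls centered at $x_0\in\omega$, and fix $\rho\in(0,1)$ with $C_0\rho^{1+\gamma_0}\le\frac12\rho^{1+\gamma}$. Let $r\le R$ and suppose that $E=E(r)>0$. Choose $p$ and $c$ such that
$$w(x)=\frac{v(x_0+rx)-rp\cdot x-c}{E}$$
maps $\overline B_1$ into $[0,1]$, and set $q=-rp/E$ and $\eps=r^{1+\theta}/E$. Where $|\nabla w-q|\ge\eps$ we have $|\nabla v|\ge r^\theta$, and so $|F(D^2w)|\le r^{2-\sigma\theta}/E=\eps$.

Let $h$ solve $F(D^2h)=0$ in $B_1$ with $h=w$ on $\partial B_1$. We apply Proposition \ref{comp2} to $w$ and $h$, and then to $1-w$ and $1-h$ with the operator $X\mapsto-F(-X)$. This gives $|w-h|\le3C_1\sqrt\eps$. By (F3), Young's inequality and $\gamma\le\theta$,
$$E(\rho r)\le C_0\rho^{1+\gamma_0}E(r)+6C_1\sqrt{E(r)\,r^{1+\theta}}\le\tfrac34\rho^{1+\gamma}E(r)+Cr^{1+\gamma}.$$
This holds trivially if $E(r)=0$. Since $\osc_{B_R(x_0)}v\le2$, we obtain \eqref{camp} as before, and Step 3 with $2$ in place of $M$ gives $|\nabla v|_{{\cal C}^{0,\gamma}(\omega)}\le C$. Multiplying by $S$ ends the proof.
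\hfill$\Box$

\begin{rema}
{\rm For $\alpha>0$ the restriction $\gamma\le\frac1{1+\alpha}$ is necessary. As observed in \cite{IS}, $|\nabla u|^\alpha\Delta u$ is constant for $u=|x|^{1+\frac1{1+\alpha}}$.}
\end{rema}

\end{document}
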